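\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hb}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Reality of polynomial loops in $SL_2$]
{Reality of polynomial loops in $SL_2$\\ with a prescribed spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(x)$ be a $2\times2$ polynomial matrix of determinant one, let $h\ne0$ be
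purely imaginary, and let $t(x)=\tr\bigl(M(x+h)M(x-h)^{-1}\bigr)$ be
nonconstant. We prove that if $t(x)^2-4$ has only real roots, then $M(x)$
becomes real after multiplication on both sides by constant matrices. The
hypothesis is sharp, and for simple roots we find the exact number of such
matrices. This is a theorem of B.~and M.\,Shapiro type in which the prescribed
datum is a hyperelliptic curve of arbitrary genus instead of a set of points.
The proof uses a Bethe ansatz for interacting fermions whose hopping is given
by an arbitrary periodic Jacobi matrix.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that $p(x+\sqrt{-1})-p(x-\sqrt{-1})$ has only real roots. Then the
polynomial $p(x)$ is real up to an additive and a multiplicative constant. This
remark is the simplest member of a family of theorems that began with the
B.~and M.\,Shapiro conjecture: a space of polynomials whose Wronskian has only
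real roots is spanned by real polynomials. Eremenko and Gabrielov \cite{EG}
proved the conjecture for spaces of dimension two, and Mukhin, Tarasov and
Varchenko \cite{MTV1} proved it in general.

There are now versions for secant conditions \cite{EGSV}, \cite{KP}, for
quasi-exponentials and discrete Wronskians with real step \cite{MTV2}, and for
discrete Wronskians with imaginary step \cite{MTV3}. There are also a
topological proof \cite{LP} and a refinement to total positivity \cite{KP},
\cite{KMT}. In all these results one prescribes finitely many points of the
line. In the Wronskian versions the unknown is a scalar differential or
difference equation that is singular at these points and has only elementary
solutions.

We show that reality persists when the points are replaced by a curve. Consider
the difference equation
\[
M(x+h)=M(x-h)\,N(x),\qquad N(x)\in SL_2(\C[x]).
\]
It has no singular points in $\C$. We prescribe its spectral curve
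$\theta+\theta^{-1}=t(x)$, where $t=\tr N$, and we ask for a polynomial
fundamental solution $M(x)$. If $\deg t=L$ and $t^2-4$ has simple roots, the
curve has genus $L-1$. We prove that if all branch points of the curve are real
and the step is imaginary, then every such $M(x)$ is real. The hypothesis says
that the curve is the spectral curve of a periodic Jacobi matrix, and it cannot
be weakened. We know of no earlier reality theorem of this kind.

When $\det M$ tends to zero, $t$ splits into a product of two discrete
Wronskians. In this limit we recover the theorem of \cite{MTV3} for
two-dimensional spaces and real roots. Our result is a statement in rank two.
It does not imply the theorem of \cite{MTV3} for larger spaces or for nonreal
roots.

From \cite{MTV1}, \cite{MTV3} we take the idea of realizing the solutions as
eigenvectors of a selfadjoint operator. The operator used here describes
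fermions of spin one half with arbitrary nearest-neighbour hopping and a
pairing interaction. Without hopping it is the Russian doll Hamiltonian
\cite{LRS}, solved in \cite{DL}. For constant hopping it resembles a Yangian
generator of the Hubbard chain \cite{UK}. In that case $t$ is a Chebyshev
polynomial, our Bethe vectors are those of Lieb and Wu \cite{LW}, and the
equation for $M$ is a polynomial relative of the $Q$-systems in \cite{CCMT},
\cite{EV}. The main new point is that the Bethe ansatz survives when the plane
waves are replaced by the Bloch solutions of any periodic Jacobi matrix.

Section \ref{s1} contains the statements and three examples. In Section
\ref{s2} we introduce the Hamiltonian and compute its spectrum. The main
theorems are proved in Section \ref{s3}. Section \ref{s4} gives a reformulation
for difference equations and a Lax equation for the Hamiltonian. In the
Appendix we prove Proposition \ref{finite}, which counts the complex solutions.

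\section{Formulation of the results}\label{s1}

\subsection{The main theorem}
Fix nonzero complex numbers $h,a,b$. Write $f^\pm(x)=f(x\pm h)$, and set
\[
A=\diag(a,a^{-1}),\quad B=\diag(b,b^{-1}),\quad
\ka_1=ab,\quad \ka_2=a^{-1}b,\quad \tau_i=\ka_i+\ka_i^{-1}.
\]
Note that $\tau_1-\tau_2=(a-a^{-1})(b-b^{-1})$. Let
$M=\left(\begin{smallmatrix}p&r\\ q&s\end{smallmatrix}\right)$ be a matrix with
entries in $\C[x]$. We define its \emph{discrete Wronskian} by
\begin{equation}\label{Wr}
\Wr(M)=\tr\bigl(\adj(M^-)\,A\,M^+B\bigr)
=\ka_1p^+s^-+\ka_1^{-1}p^-s^+-\ka_2q^+r^--\ka_2^{-1}q^-r^+,
\end{equation}
where $\adj$ is the adjugate matrix. For $a=b=1$ and $\det M=1$ this is the
trace of $M(x+h)M(x-h)^{-1}$. The parameters $a,b$ allow quasi-exponential
entries. Indeed, let $\det M=1$, $a=e^{2h\mu}$, $b=e^{2h\nu}$. Then \eqref{Wr}
is the same trace for the matrix
$\diag(e^{\mu x},e^{-\mu x})\,M\,\diag(e^{\nu x},e^{-\nu x})$.

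Call $M$ and $g_1Mg_2$ \emph{equivalent} if $g_1,g_2$ are constant matrices
commuting with $A$ and $B$ respectively, and $\det g_1\det g_2=1$. Equivalent
matrices have the same determinant and the same discrete Wronskian.

\begin{theorem}\label{main}
Let $\Real h=0$ and $|a|=|b|=1$. Assume that $\det M=\delta$ is a real
constant, that $t=\Wr(M)$ is a nonconstant polynomial with real coefficients,
and that $t^2-4\delta^2$ has only real roots. Then $M$ is equivalent to a
matrix with entries in $\R[x]$.
\end{theorem}

If $\delta\ne0$, the coefficients of $t$ are automatically real, because the
real-rooted polynomials $t+2\delta$ and $t-2\delta$ differ by a nonzero real
constant.

To count the solutions, put $\eps_a=1$ if $a^2=1$ and $\eps_a=0$ otherwise.
Define $\eps_b$ in the same way, and let $\eps=\eps_a+\eps_b$. Fix integers
$L\ge1$ and $0\le n_2\le n_1\le L-n_2$. We say that $M$ is \emph{normalized of
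type} $(n_1,n_2)$ if
\begin{equation}\label{deg}
\deg p=n_2,\quad \deg q=n_1+\eps_a,\quad \deg r=L-n_1+\eps_b,\quad
\deg s=L-n_2+\eps,
\end{equation}
the polynomials $p,q$ are monic, the coefficient of $x^{n_2}$ in $q$ vanishes
if $\eps_a=1$, and the coefficient of $x^{n_2}$ in $r$ vanishes if $\eps_b=1$.
Up to equivalence and interchange of rows or columns, every matrix in Theorem
\ref{main} is normalized, see Proposition \ref{finite}. Set
\begin{equation}\label{d}
d=\frac{L!\,(L+\eps)!\,(n_1-n_2+1)^{\eps_a}\,(L-n_1-n_2+1)^{\eps_b}}
{n_2!\,(n_1+\eps_a)!\,(L-n_1+\eps_b)!\,(L-n_2+\eps)!}\,.
\end{equation}

\begin{theorem}\label{count}
Let $\Real h=0$, $|a|=|b|=1$ and $\delta\in\R\setminus\{0\}$. Let $t\in\R[x]$
have degree $L$, and let $t^2-4\delta^2$ have $2L$ distinct real roots. Then
the equations $\det M=\delta$, $\Wr(M)=t$ have exactly $d$ normalized solutions
of type $(n_1,n_2)$. All of them are real and have multiplicity one.
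\end{theorem}

For instance, if $a=b=1$ and $n_1=n_2=L/2$, then $d$ is the product of the
Catalan numbers with indices $L/2$ and $L/2+1$. Theorems \ref{main} and
\ref{count} are proved in Section \ref{s3}.

\subsection{Examples}
By Proposition \ref{finite}(i), for $\Real h=0$ and $|a|=|b|=1$ a normalized
matrix is equivalent to a real one only if it is itself real.

\medskip\noindent\emph{Example 1.}
Let $a=b=1$, $\delta=1$ and $p=1$. Then $s=1+qr$, and the equation $\Wr(M)=t$
reads
\[
(q^+-q^-)(r^+-r^-)=t-2 .
\]
Thus the solutions come from factorizations of $t-2$. If $t-2$ has a nonreal
root $z$, there is a nonreal solution with $q=x^2-2zx$. Apply this to $t$ and
to $-t$, and combine it with Theorem \ref{main}. We obtain, for imaginary $h$
and nonconstant real $t$:

\smallskip
\emph{All $M\in SL_2(\C[x])$ with $\tr\bigl(M(x+h)M(x-h)^{-1}\bigr)=\pm t$ are
equivalent to real matrices if and only if $t^2-4$ has only real roots.}

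\medskip\noindent\emph{Example 2.}
Let $a=b=1$, $\delta=1$, $h=\sqrt{-1}/2$, and $t=cx^2-c'$ with $c>0$. The two
solutions of type $(1,1)$ are
\[
M=\begin{pmatrix}x&-cx^2-u^{-1}\\ x^2+u&-cx^3-(cu+u^{-1})\,x\end{pmatrix},
\qquad cu+u^{-1}=c'+2+c/4 .
\]
The hypothesis of Theorem \ref{main} is $c'\ge2$. It gives
$c'+2+c/4\ge2\sqrt c$, so $u$ is real. For $c=16$ and $-2\le c'<2$ the number
$u$ is not real, although $t-2$ has real roots. So the condition on $t+2$ is
needed even when the sign of $t$ is fixed.

\medskip\noindent\emph{Example 3.}
If $\delta=0$, then $M=(f_i\tilde f_j)$ for some polynomials
$f_1,f_2,\tilde f_1,\tilde f_2$, and
\[
\Wr(M)=\bigl(af_1^+f_2^--a^{-1}f_1^-f_2^+\bigr)
\bigl(b\tilde f_1^+\tilde f_2^--b^{-1}\tilde f_1^-\tilde f_2^+\bigr).
\]
Take $\tilde f_1=\tilde f_2=1$ and $b^2\ne1$. Theorem \ref{main} becomes the
reality theorem of \cite{MTV3} for a pair of quasi-exponentials whose discrete
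Wronskian has real roots.

\section{The Hamiltonian and its spectrum}\label{s2}

\subsection{Complex solutions}
Let $S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The
substitutions $(M,a)\mapsto(SM,a^{-1})$ and $(M,b)\mapsto(MS,b^{-1})$ preserve
$\det M$ and $\Wr(M)$. We call them \emph{interchanges}.

\begin{prop}\label{finite}
\begin{enumerate}
\item[(i)] If $\det M$ is constant and $\deg\Wr(M)=L\ge1$, then equivalences
and interchanges take $M$ to a normalized matrix. Conversely, a normalized
matrix with constant determinant has $\deg\Wr(M)=L$. Equivalent normalized
matrices of the same type are equal.
\item[(ii)] For every $\delta\in\C$ and every $t$ of degree $L$, the equations
$\det M=\delta$, $\Wr(M)=t$ have $d$ normalized solutions of a given type,
counted with multiplicity. The solutions depend continuously on $\delta$ and
$t$.
\item[(iii)] If $\eps=0$, then {\rm(ii)} holds for $h=0$ as well. In this case
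symmetric polynomial functions of the solutions are polynomial in $h$ and
continuous in $a,b,t$.
\end{enumerate}
\end{prop}

Proposition \ref{finite} is proved in the Appendix.

\subsection{Periodic Jacobi matrices}
Let $\alpha_l>0$ and $\beta_l\in\R$, $l\in\Z$, be $L$-periodic sequences, and
let
\[
(J\varphi)(l)=\alpha_l\,\varphi(l+1)+\beta_l\,\varphi(l)+\alpha_{l-1}\,\varphi(l-1).
\]
The shift $l\mapsto l+L$ acts with determinant one on the plane of solutions of
$J\varphi=x\varphi$. Its trace $t(x)$ is the \emph{discriminant} of $J$. Hence
a solution with $\varphi(l+L)=\theta\varphi(l)$ exists if and only if
$\theta+\theta^{-1}=t(x)$. We use the following classical facts, see \cite{vM}.

\smallskip
\emph{The discriminant is a real polynomial of degree $L$ with positive leading
coefficient, and $t-\tau$ has $L$ simple real roots for $-2<\tau<2$. Conversely,
let $t$ be a real polynomial of degree $L$ with positive leading coefficient,
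such that $t^2-4$ has $2L$ distinct real roots. Then $t$ is the discriminant of
some $J$.}

\subsection{The Hamiltonian}
In the rest of this section $|a|=|b|=1$ and $a^2,b^2\ne1$, while $h$ is
complex. Let $W=\C^2$ with orthonormal basis $v_1,v_2$, and let
$G=\diag(\ka_1,\ka_2)$. Denote by $P_i$ the flip of the factors $i,i+1$ of
$W^{\otimes n}$, and by $\sigma_i$ the transposition of the coordinates
$i,i+1$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$.

Let $\F_n$ be the space of functions $\psi:\Z^n\to W^{\otimes n}$ such that
\[
\psi(\sigma_ik)=-P_i\psi(k),\qquad \psi(k+Le_i)=G_{(i)}\psi(k),
\]
where $G_{(i)}$ acts in the $i$-th factor. We use the norm
$\|\psi\|^2=\frac1{n!}\sum\|\psi(k)\|^2$, the sum being over
$k\in\{0,\dots,L-1\}^n$. Thus $\F_n\cong\bigwedge^n(\C^L\otimes W)$.

Call $k$ \emph{ordered} if $0\le k_1\le\dots\le k_n\le L-1$. An element of
$\F_n$ is the same as a function on ordered tuples that satisfies
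$P_i\psi(k)=-\psi(k)$ whenever $k_i=k_{i+1}$. It vanishes when three
coordinates coincide, since $\bigwedge^3W=0$.

Let $\iota_i:W^{\otimes(n-2)}\to W^{\otimes n}$ insert
$v_1\otimes v_2-v_2\otimes v_1$ in the positions $i,i+1$, and let
$\pi_i=\frac12\iota_i^*$. Then $\iota_i\pi_i=(1-P_i)/2$. For $0\le l\le L-1$
define $\eta_l:\F_n\to\F_{n-2}$ by $(\eta_l\psi)(k)=\pi_1\psi(l,l,k)$. On
ordered tuples the adjoint operator is
\begin{equation}\label{adjoint}
(\eta_l^*\chi)(k)=\iota_i\,\chi(k_1,\dots,k_{i-1},k_{i+2},\dots,k_n)
\end{equation}
if $k_i,k_{i+1}$ are exactly the coordinates equal to $l$. It is zero if the
number of such coordinates is not two.

Let $J_i$ be the operator $J$ acting in the variable $k_i$. Set
\begin{equation}\label{H}
\Hb=\sum_{i=1}^nJ_i+2h\sum_{l,l'=0}^{L-1}
\Bigl(\frac{b^2+1}{b^2-1}+\sgn(l-l')\Bigr)\,\eta_l^*\eta_{l'}\,.
\end{equation}
The first sum is selfadjoint because $G$ is unitary. The coefficients in
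parentheses form a skew-Hermitian matrix. Hence \emph{$\Hb$ is selfadjoint if
$\Real h=0$.}

For $n=n_1+n_2$, let $\F_{n_1,n_2}\subset\F_n$ consist of the functions whose
values involve $n_1$ factors $v_1$ and $n_2$ factors $v_2$. This subspace is
invariant under $\Hb$. Its dimension is $\binom L{n_1}\binom L{n_2}=d$.

For a normalized matrix $M$ put
\begin{equation}\label{w}
w=\ka_1p^+q^--\ka_2p^-q^+ .
\end{equation}
This polynomial has degree $n$ and leading coefficient $\ka_1-\ka_2$. Let
$E(M)$ be the sum of its roots.

\begin{theorem}\label{spectrum}
Let $t$ be the discriminant of $J$. Then on $\F_{n_1,n_2}$
\[
\det(y-\Hb)=\prod_M\bigl(y-E(M)\bigr),
\]
the product being over the normalized solutions of $\det M=1$, $\Wr(M)=t$ of
type $(n_1,n_2)$, with multiplicities.
\end{theorem}

The proof takes the rest of the section.

\subsection{Eigenvectors}
Let $\mathcal C$ be the cyclic shift of $W^{\otimes n}$ that moves the first
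factor to the last place.

\begin{lem}\label{eigen}
Let $\phi:\Z^n\to W^{\otimes n}$ satisfy $\sum_iJ_i\phi=E\phi$ and
\begin{gather}
(1+P_i)\bigl(\phi(k)+\phi(\sigma_ik)\bigr)=0,\label{W1}\\
\pi_i\bigl((J_i-J_{i+1}-2h)\phi\bigr)(k)=0\quad\text{whenever } k_i=k_{i+1},\label{W2}\\
\phi(k_2,\dots,k_n,k_1+L)=(-1)^{n-1}G_{(n)}\,\mathcal C\,\phi(k).\label{W3}
\end{gather}
Let $\psi\in\F_n$ agree with $\phi$ on ordered tuples. Then $\Hb\psi=E\psi$.
\end{lem}

\begin{proof}
The function $\psi$ exists by \eqref{W1}. Suppose $n\ge2$, and fix an ordered
tuple $m\in\Z^{n-2}$. For $1\le i\le n-1$ put
\[
D_i(l)=\alpha_l\,\pi_i\bigl(\phi(\dots,m_{i-1},\,l+1,\,l,\,m_i,\dots)
-\phi(\dots,m_{i-1},\,l,\,l+1,\,m_i,\dots)\bigr).
\]
Relation \eqref{W2} says that
\begin{equation}\label{step}
D_i(l)-D_i(l-1)=2h\,\pi_i\,\phi(\dots,m_{i-1},\,l,\,l,\,m_i,\dots).
\end{equation}

We claim that $D_i(l)=D_{i+1}(l)$ when $l=m_i$. Displaying only the positions
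$i,i+1,i+2$, set
\[
X=\phi(l+1,l,l),\qquad Y=\phi(l,l+1,l),\qquad Z=\phi(l,l,l+1).
\]
By \eqref{W1}, the vectors $Z$ and $X+Y$ are skew under $P_i$, and the vectors
$X$ and $Y+Z$ are skew under $P_{i+1}$. So $X+Y+Z$ is skew in three factors,
and therefore vanishes. A direct check in $W^{\otimes3}$ shows that the
skewness of $X$ and $Z$ gives $\pi_{i+1}X=-2\pi_iX$ and $\pi_iZ=-2\pi_{i+1}Z$.
Hence
\[
\pi_i(X-Y)=\pi_i(2X+Z)=-\pi_{i+1}(X+2Z)=\pi_{i+1}(Y-Z),
\]
which is the claim.

Put $m_0=-1$ and $m_{n-1}=L-1$. By the claim, we may define $D(l)$ for
$-1\le l\le L-1$ by $D(l)=D_i(l)$ whenever $m_{i-1}\le l\le m_i$. Formula
\eqref{step}, and \eqref{W3} applied twice, give
\begin{equation}\label{diff}
D(l)-D(l-1)=2h\,(\eta_l\psi)(m),\qquad D(L-1)=\det G\cdot D(-1)=b^2D(-1).
\end{equation}
Summing over $l$, we get $(b^2-1)D(-1)=2h\sum_l(\eta_l\psi)(m)$. Therefore
\begin{equation}\label{sum}
D(l)+D(l-1)=2h\sum_{l'=0}^{L-1}\Bigl(\frac{b^2+1}{b^2-1}+\sgn(l-l')\Bigr)
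(\eta_{l'}\psi)(m).
\end{equation}

Now let $n$ be arbitrary, and let $k$ be an ordered tuple without three equal
coordinates. We compare $\sum_iJ_i\psi$ with $\sum_iJ_i\phi$ at $k$. Both
$\psi$ and $\phi$ satisfy \eqref{W3}, so they agree at every weakly increasing
neighbour $k\pm e_j$. The other neighbours are $k+e_i$ and $k-e_{i+1}$ for
those $i$ with $k_i=k_{i+1}$. Fix such an $i$, let $l=k_i$, and obtain $m$ by
deleting these two coordinates. Since $\psi(k+e_i)=-P_i\phi(k+e_{i+1})$ and
$\psi(k-e_{i+1})=-P_i\phi(k-e_i)$, relation \eqref{W1} gives
\begin{equation}\label{defect}
\alpha_l\,(\psi-\phi)(k+e_i)=-\iota_iD(l),\qquad
\alpha_{l-1}\,(\psi-\phi)(k-e_{i+1})=-\iota_iD(l-1).
\end{equation}
Thus $(\sum_jJ_j\psi-E\psi)(k)$ is the sum of the vectors
$-\iota_i\bigl(D(l)+D(l-1)\bigr)$ over all such $i$. By \eqref{sum} and
\eqref{adjoint}, this cancels the second sum in \eqref{H}.
\end{proof}

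\subsection{The Bethe ansatz}
We recall some standard facts about the {\sl XXX} chain, see
\cite[Chapter~VII]{KBI}. For $z\in\C^n$ put $w_z(x)=\prod_j(x-z_j)$ and
\[
T(x)=(x-z_n-h+2hP_{0n})\cdots(x-z_1-h+2hP_{01}).
\]
Here $P_{0j}$ flips an auxiliary copy of $W$ with the $j$-th factor of
$W^{\otimes n}$. Let $T_{ij}(x)$ be the entries of $T(x)$ in the auxiliary
space. For $p(x)=(x-\la_1)\cdots(x-\la_{n_2})$ define
\[
v(z)=T_{12}(\la_1)\cdots T_{12}(\la_{n_2})\,v_1^{\otimes n}.
\]
The Yang--Baxter equation gives
\begin{equation}\label{exch}
v(\sigma_iz)=\frac{2h+(z_i-z_{i+1})P_i}{2h+z_i-z_{i+1}}\;v(z).
\end{equation}
Suppose that the $\la_j$ are distinct and that
\begin{equation}\label{BAE}
\Lambda(x)=\frac{\ka_1^{-1}w_z(x+h)\,p(x-2h)+\ka_2^{-1}w_z(x-h)\,p(x+2h)}{p(x)}
\end{equation}
is a polynomial. Then
$\bigl(\ka_1^{-1}T_{11}(x)+\ka_2^{-1}T_{22}(x)\bigr)v(z)=\Lambda(x)\,v(z)$.

Suppose also that $h\ne0$, $z_i-z_j\ne2h$ and $p(z_j\pm h)\ne0$ for all $i,j$.
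At $x=z_1+h$ the operator $\ka_1^{-1}T_{11}+\ka_2^{-1}T_{22}$ equals
\[
w_z(z_1+2h)\;G_{(1)}^{-1}R_{1n}\cdots R_{12},\qquad
R_{1j}=\frac{z_1-z_j+2hP_{1j}}{z_1-z_j+2h}\,.
\]
By \eqref{exch}, $v(z_2,\dots,z_n,z_1)=\mathcal C\,R_{1n}\cdots R_{12}\,v(z)$.
Hence
\begin{equation}\label{cyc}
v(z_2,\dots,z_n,z_1)=\frac{p(z_1-h)}{\ka_1\,p(z_1+h)}\;G_{(n)}\,\mathcal C\,v(z).
\end{equation}
The same formula holds for every ordering of $z_1,\dots,z_n$.

Call $(J,a,b)$ \emph{generic} if $\ka_1^2,\ka_2^2\ne1$ and the $d$ numbers
obtained by adding $n_1$ roots of $t-\tau_1$ and $n_2$ roots of $t-\tau_2$ are
pairwise distinct.

\begin{lem}\label{dense}
Generic triples are dense.
\end{lem}

\begin{proof}
For $\ka_1^2,\ka_2^2\ne1$, the roots $x_i$ of $t-\tau_1$ and $x_i'$ of
$t-\tau_2$ are real analytic functions of $J,\tau_1,\tau_2$. The difference of
two of the sums is $\sum c_ix_i+\sum c_i'x_i'$, where $\sum c_i=\sum c'_i=0$
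and, say, not all $c_i$ vanish. Its derivative in $\tau_1$ is
$\sum c_i/t'(x_i)$. This is a nonzero multiple of
$\sum_ic_i\prod_{j\ne i}(x_i-x_j)^{-1}$, a rational function with a pole along
$x_i=x_j$ whenever $c_i\ne c_j$. The discriminants fill a set with nonempty
interior, so the $x_i$ vary independently. Hence the difference is not
identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Both sides are polynomial in $h$ and continuous in $J,a,b$, by Proposition
\ref{finite}(iii). So we may assume that $(J,a,b)$ is generic and that $h\ne0$
is small.

At $h=0$ the equations $\det M=1$, $\Wr(M)=t$ become
\[
(\tau_1-\tau_2)\,ps=t-\tau_2,\qquad (\tau_1-\tau_2)\,qr=t-\tau_1 .
\]
A solution is a choice of $n_2$ roots of $t-\tau_2$ for $p$ and of $n_1$ roots
of $t-\tau_1$ for $q$. There are $d$ choices, so all solutions are simple and
extend holomorphically to small $h$. The $d$ numbers $E(M)$ are distinct. It
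remains to show that each of them is an eigenvalue of $\Hb$.

Fix a solution $M$. Since $w=(\ka_1-\ka_2)pq$ at $h=0$, the roots
$z_1,\dots,z_n$ of $w$ are simple, and so are the roots $\la_j$ of $p$. The
matrix $N=(M^-)^{-1}AM^+B$ has determinant $1$, trace $t$, and entries
\[
N_{11}=\ka_1p^+s^--\ka_2q^+r^-,\qquad N_{21}=-w .
\]
So the first basis vector is an eigenvector of $N(z_j)$, with eigenvalue
$\theta_j=N_{11}(z_j)$. This gives
\begin{equation}\label{theta}
\theta_j+\theta_j^{-1}=t(z_j),\qquad \ka_1\,p(z_j+h)=\theta_j\,p(z_j-h).
\end{equation}
At $h=0$ we have $\theta_j=\ka_1$ at the roots of $q$ and $\theta_j=\ka_2$ at
the roots of $p$. In particular, $\theta_j\ne\pm1$. Hence there are nonzero
sequences $\varphi_j$, holomorphic in $h$, with
\[
J\varphi_j=z_j\varphi_j,\qquad \varphi_j(l+L)=\theta_j\,\varphi_j(l).
\]

By \eqref{w}, at a root $\la$ of $p$ we have
\[
w(\la+h)=\ka_1\,p(\la+2h)\,q(\la),\qquad w(\la-h)=-\ka_2\,p(\la-2h)\,q(\la).
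\]
So \eqref{BAE} is a polynomial. If one of the numbers $p(z_j\pm h)$ vanished,
both would vanish by \eqref{theta}. This is impossible for small $h\ne0$,
because the roots of $p$ stay apart. Thus \eqref{cyc} holds, and its scalar
factor equals $\theta_1^{-1}$.

For $\sigma\in S_n$ write $z_\sigma=(z_{\sigma(1)},\dots,z_{\sigma(n)})$, and
define
\begin{equation}\label{phi}
\phi(k)=\sum_{\sigma\in S_n}\sgn(\sigma)\,
\varphi_{\sigma(1)}(k_1)\cdots\varphi_{\sigma(n)}(k_n)\,v(z_\sigma).
\end{equation}
Then $\sum_iJ_i\phi=E(M)\phi$. By \eqref{exch},
\begin{gather*}
(1+P_i)\,v(\sigma_iz)=(1+P_i)\,v(z),\\
(z_{i+1}-z_i-2h)\,\pi_iv(\sigma_iz)=(z_i-z_{i+1}-2h)\,\pi_iv(z).
\end{gather*}
Pairing the terms $\sigma$ and $\sigma\sigma_i$ in \eqref{phi}, we obtain
\eqref{W1} and \eqref{W2}. Relation \eqref{W3} follows from \eqref{cyc}, since
the factor $\theta_{\sigma(1)}^{-1}$ cancels the multiplier of
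$\varphi_{\sigma(1)}$. By Lemma \ref{eigen}, the corresponding
$\psi\in\F_{n_1,n_2}$ satisfies $\Hb\psi=E(M)\psi$.

Finally, let $E^{(j)}_{21}$ be the operator $v_1\mapsto v_2$, $v_2\mapsto0$ in
the $j$-th factor. Then
\[
T_{12}(x)=2h\sum_jE^{(j)}_{21}\prod_{i\ne j}(x-z_i)+O(h^2).
\]
As $h\to0$, the $\la_j$ tend to distinct points among the $z_i$. Hence
$(2h)^{-n_2}\psi$ tends to a nonzero multiple of the exterior product of the
vectors $\varphi_j\otimes v_1$ for the roots of $q$ and $\varphi_j\otimes v_2$
for the roots of $p$. These are eigenvectors of $J$ in $\F_1$ with distinct
eigenvalues, so the product is nonzero. Thus $\psi\ne0$ for small $h\ne0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{count}}\label{s3}

In this section $\Real h=0$, $h\ne0$ and $|a|=|b|=1$. A bar denotes conjugation
of the coefficients of a polynomial. By \eqref{Wr},
$\Wr(\overline M)=\overline{\Wr(M)}$. By Proposition \ref{finite}(i), it is
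enough to show that the normalized solutions of a fixed type are real.

Call a real pair $(\delta,t)$ with $\deg t=L$ \emph{admissible} if
$t^2-4\delta^2$ has only real roots. Call it \emph{strict} if, in addition,
$\delta\ne0$ and these roots are simple. Strict pairs form an open set.

They are dense among admissible pairs. Indeed, let $(\delta,t)$ be admissible
with $\delta\ne0$. Then the critical points of $t$ are real and simple, the
local maxima are at least $2|\delta|$, and the local minima are at most
$-2|\delta|$. So decreasing $|\delta|$ makes the pair strict. If $\delta=0$, we
first perturb $t$ to separate its roots and then take $\delta$ small.

By the continuity in Proposition \ref{finite}(ii), it therefore suffices to
treat strict pairs. Dividing the second column of $M$ by $\delta$, we may
assume that $\delta=1$. Replacing $(a,t)$ by $(-a,-t)$ if necessary, we may
assume that $t$ has positive leading coefficient. Then $t$ is the discriminant
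of a Jacobi matrix $J$.

\begin{lem}\label{genreal}
Let $a^2,b^2\ne1$, and let $(J,a,b)$ be generic. Then all normalized solutions
are real, for all but finitely many imaginary $h$.
\end{lem}

\begin{proof}
The discriminant of $\prod_M(y-E(M))$ with respect to $y$ is a polynomial in
$h$ that does not vanish at $h=0$. So, apart from finitely many $h$, a solution
$M$ is determined by the number $E(M)$. This number is real by Theorem
\ref{spectrum}, because $\Hb$ is selfadjoint. The matrix $\overline M$ is also
a normalized solution. Its polynomial \eqref{w} equals
$-\ka_1\ka_2\,\overline w$. Hence $E(\overline M)=\overline{E(M)}=E(M)$, and
$\overline M=M$.
\end{proof}

The degrees \eqref{deg} jump at $a^2=1$ and at $b^2=1$. To pass to the limit,
we use coordinates that do not depend on $a$ and $b$.

Let $\Y$ be the set of triples $(M_0,y,\tilde y)$ of the following kind. The
matrix $M_0=\left(\begin{smallmatrix}p&r_0\\ q_0&s_0\end{smallmatrix}\right)$
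belongs to $SL_2(\C[x])$, the polynomial $p$ is monic of degree $n_2$, and
$\deg q_0,\deg r_0<n_2$. The polynomial $y$ is monic of degree $n_1-n_2$, and
$\tilde y$ is a polynomial of degree $L-n_1-n_2$. The matrix $M_0$ is
determined by the coprime pair $(p,q_0)$, and this pair is otherwise arbitrary.
So $\Y$ is a smooth variety of dimension $L+1$, defined over $\R$. Put
\[
\Phi_{a,b,h}(M_0,y,\tilde y)=\tr\left((M_0^-)^{-1}
\begin{pmatrix}a&0\\ hy&a^{-1}\end{pmatrix}M_0^+
\begin{pmatrix}b&h\tilde y\\ 0&b^{-1}\end{pmatrix}\right).
\]

\begin{lem}\label{chart}
For all $a,b,h$ as above, the scheme of normalized matrices of type $(n_1,n_2)$
with determinant one is isomorphic to $\Y$ over $\R$. The isomorphism takes
$\Wr$ to $\Phi_{a,b,h}$.
\end{lem}

\begin{proof}
Divide with remainder, $q=q_0+up$ and $r=r_0+\tilde up$. Then
\[
M=\begin{pmatrix}1&0\\ u&1\end{pmatrix}M_0
\begin{pmatrix}1&\tilde u\\ 0&1\end{pmatrix},
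\]
and $\Wr(M)$ is given by the formula for $\Phi_{a,b,h}$ with
\[
hy=a^{-1}u^+-au^-,\qquad h\tilde y=b^{-1}\tilde u^+-b\tilde u^- .
\]
The linear map $u\mapsto y$ is defined over $\R$. If $\eps_a=0$, it is
bijective and preserves degrees. If $\eps_a=1$, it is surjective, lowers
degrees by one, and its kernel consists of the constants. The constant term of
$u$ is then fixed by the condition on the coefficient of $x^{n_2}$ in $q$. The
same holds for $\tilde u\mapsto\tilde y$.

The leading coefficient of $y$ is a nonzero real number $c$ independent of $M$.
Replacing $(q,r)$ by $(q/c,\,cr)$ makes $y$ monic and changes neither $\det M$
nor $\Wr(M)$. All these steps are invertible and are valid over any commutative
$\C$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{chart} and Proposition \ref{finite}, the map $\Phi_{a,b,h}$ sends
$\Y$ to the $(L+1)$-dimensional space of polynomials of degree $L$, and its
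fibres are finite. Let $\xi\in\Y$ and $\Phi_{a,b,h}(\xi)=t$.

An isolated solution of $L+1$ holomorphic equations in $L+1$ unknowns survives
small perturbations of the equations. So for all $(J',a',b',h')$ near
$(J,a,b,h)$ there is a point $\xi'$ near $\xi$ such that
$\Phi_{a',b',h'}(\xi')$ is the discriminant of $J'$. By Lemma \ref{dense}, the
perturbed parameters can be chosen so that Lemma \ref{genreal} applies. Then
$\xi'$ is real. Thus $\xi$ is a limit of real points, and is therefore real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
In view of Proposition \ref{finite}(ii) and Lemma \ref{chart}, we must show
that $\Phi=\Phi_{a,b,h}$ is unramified at every point $\xi$ over $t$. This is a
local form of a known property of real fibred maps \cite{KS}, and we include
the argument.

Choose real local coordinates $\zeta_0,\dots,\zeta_L$ on $\Y$ centred at $\xi$.
For $t'$ near $t$, let $\Sigma(t')$ be the sum of the values of
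$\zeta_0^2+\dots+\zeta_L^2$ at the points of $\Phi^{-1}(t')$ near $\xi$, taken
with multiplicities. The function $\Sigma$ is holomorphic and vanishes at $t$.
For real $t'$ near $t$ the pair $(1,t')$ is strict, so all these points are
real and $\Sigma(t')\ge0$. Therefore $\Sigma(t')=O(|t'-t|^2)$.

For real $\zeta$ this gives
$|\zeta|^2\le\Sigma(\Phi(\zeta))\le C\,|\Phi(\zeta)-t|^2$. Hence the
differential of $\Phi$ at $\xi$ is invertible.
\end{proof}

\section{Difference equations and the Toda lattice}\label{s4}

Theorem \ref{main} can be stated in terms of the coefficient of the difference
equation.

\begin{theorem}
Let $h\ne0$ be imaginary, and let $N\in SL_2(\C[x])$ have a nonconstant trace
$t$ such that $t^2-4$ has only real roots. Assume that the equation
$M(x+h)=M(x-h)N(x)$ has a polynomial solution with $\det M\not\equiv0$. Then,
after conjugation by a constant matrix, $\overline N=N^{-1}$.
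\end{theorem}

\begin{proof}
The polynomial $\det M$ is periodic, hence constant, and we scale it to be one.
By Theorem \ref{main} with $a=b=1$, some matrix $M'=g_1Mg_2$ is real. The
matrix $g_2^{-1}Ng_2=M'(x-h)^{-1}M'(x+h)$ has the required property.
\end{proof}

By Theorem \ref{spectrum}, the spectrum of $\Hb$ depends on $J$ only through
the discriminant. So it is preserved by the periodic Toda flow
\[
\dot\alpha_l=\alpha_l(\beta_{l+1}-\beta_l),\qquad
\dot\beta_l=2(\alpha_l^2-\alpha_{l-1}^2).
\]
This flow is $\dot J=[K,J]$, where
$(K\varphi)(l)=\alpha_l\varphi(l+1)-\alpha_{l-1}\varphi(l-1)$. It lifts to the
interacting system.

\begin{theorem}
Let $|a|=|b|=1$ and $a^2,b^2\ne1$. Along the Toda flow we have, on
$\F_{n_1,n_2}$,
\[
\dot\Hb=[\mathbf K,\Hb],\qquad
\mathbf K=\sum_{i=1}^nK_i+2h\sum_{l=0}^{L-1}\eta_l^*\eta_l\,.
\]
\end{theorem}

\begin{proof}
It suffices to take generic $(J,a,b)$ and small $h\ne0$. Then the vectors
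$\psi$ built from \eqref{phi} form an eigenbasis of $\Hb$. Let the sequences
$\varphi_j$ evolve by $\dot\varphi_j=K\varphi_j$. This preserves $z_j$ and
$\theta_j$, and it gives $\dot\phi=\sum_iK_i\phi$. By \eqref{defect} and
\eqref{diff},
\[
\sum_iK_i\psi-\dot\psi=-2h\sum_l\eta_l^*\eta_l\,\psi .
\]
So $\dot\psi=\mathbf K\psi$, while the eigenvalue $E(M)$ is constant.
Differentiating $\Hb\psi=E(M)\psi$ gives the result.
\end{proof}

For imaginary $h$, the operator $\sqrt{-1}\,\mathbf K$ is a Hubbard Hamiltonian
whose hopping amplitudes follow a solution of the Toda lattice, and $\Hb$ is an
integral of motion for it. This is a quantum system over a classical integrable
background, in the spirit of \cite{LiRS}.

\appendix
\section*{Appendix}
\refstepcounter{section}

We prove Proposition \ref{finite}. Expanding the products shows that
\begin{gather}
\Wr(M)=\Xi+\ka_1\det M^-+\ka_1^{-1}\det M^+,\label{Xi}\\
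\Xi=(\ka_1q^--\ka_2q^+)(r^--b^{-2}r^+)-(p^+-p^-)(\ka_1^{-1}s^+-\ka_1s^-).\notag
\end{gather}
By Taylor's formula, $\Xi$ equals $C\,\Xi_0$ plus multiples of terms
$q^{(i)}r^{(j)}$ and $p^{(i)}s^{(j)}$ with $i+j>\eps$. The constant $C\ne0$ and
the polynomial $\Xi_0$ are as follows:
\[
\begin{array}{c|c|c}
(\eps_a,\eps_b)&C&\Xi_0\\ \hline
(0,0)&\tau_1-\tau_2&qr\\
(1,0)&-2h\ka_1(1-b^{-2})&q'r-p's\\
(0,1)&-2h(\ka_1-\ka_2)&qr'-p's\\
(1,1)&4h^2\ka_1&q'r'-p's'
\end{array}
\]
Suppose that $ps$ and $qr$ have the same leading term $\rho x^m$. Then
$\deg\Xi\le m-\eps$, and the coefficient of $x^{m-\eps}$ in $\Xi$ is
\begin{equation}\label{lead}
C\rho\,(\deg q-\deg p)^{\eps_a}(\deg r-\deg p)^{\eps_b}.
\end{equation}

\medskip\noindent\emph{Proof of} (i).
Let $\det M$ be constant and $\Wr(M)$ nonconstant. No entry of $M$ vanishes.
Indeed, otherwise $ps$ and $qr$ would both be constant, and then \eqref{Wr}
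would be constant. For the same reason $ps$ and $qr$ are nonconstant, so they
have the same leading term.

Use equivalences and interchanges to make $\deg p$ as small as possible. Then
$\deg q\ge\deg p+\eps_a$ and $\deg r\ge\deg p+\eps_b$, since otherwise an
interchange or a row or column operation would lower $\deg p$. By \eqref{Xi}
and \eqref{lead}, $L=\deg q+\deg r-\eps$. This gives \eqref{deg} with
$n_2\le n_1\le L-n_2$. Diagonal equivalences make $p$ and $q$ monic. Unipotent
equivalences remove the coefficients of $x^{n_2}$ where required. The converse
statement also follows from \eqref{lead}.

Now let $M$ and $g_1Mg_2$ be normalized of the same type. The upper left entry
of $g_1Mg_2$ has degree $n_2$. Hence $g_1$ is lower triangular and $g_2$ is
upper triangular. The normalizing conditions then force $g_1Mg_2=M$.

\medskip\noindent\emph{Proof of} (ii) \emph{and} (iii).
The common leading coefficient $\rho$ of $r$ and $s$ is determined by the
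leading coefficient of $t$, through \eqref{lead}. The unknowns are the
remaining free coefficients of the monic polynomials $p$, $q$, $r/\rho$,
$s/\rho$. There are $2L+\eps$ of them. Give the coefficient of $x^{\deg f-j}$
in $f$ the weight $j$. The coefficients removed by the normalization have
weights $n_1-n_2+1$ (if $\eps_a=1$) and $L-n_1-n_2+1$ (if $\eps_b=1$).

The equation $\det M=\delta$ gives $L+\eps$ conditions, of weighted degrees
$1,\dots,L+\eps$. The equation $\Xi+\tau_1\delta=t$ gives $L$ further
conditions, of weighted degrees $1,\dots,L$. Up to nonzero factors, the parts
of top weight are the nonleading coefficients of $\det M/\rho$ and of
$\Xi_0/\rho$. They do not involve the parameters.

We claim that these top parts vanish simultaneously only at the origin. Suppose
that $\det M=0$ and that $\Xi_0$ is a monomial. Write $M=(f_i\tilde f_j)$ with
polynomials $f_i,\tilde f_j$. Then $\Xi_0=[f]\,[\tilde f]$, where
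\[
[f]=f_1f_2\ \text{ if }\eps_a=0,\qquad [f]=f_1f_2'-f_1'f_2\ \text{ if }\eps_a=1,
\]
and $[\tilde f]$ is defined in the same way using $\eps_b$. So $[f]$ and
$[\tilde f]$ are monomials.

If $\eps_a=0$, then $f_1,f_2$ are monomials. Let $\eps_a=1$, so that
$\deg f_1<\deg f_2$. Let $o_1<o_2$ be the orders of vanishing at $0$ that occur
in the span of $f_1,f_2$. Then $o_i\le\deg f_i$. Comparing the order and the
degree of $[f]$ gives $o_1+o_2=\deg f_1+\deg f_2$. Hence $o_i=\deg f_i$. It
follows that $f_1$ is a monomial and that $f_2$ is a monomial plus a multiple
of $f_1$. This multiple vanishes by the normalization of $q$. The same argument
applies to $\tilde f$. Thus all entries of $M$ are monomials, which proves the
claim.

The top parts therefore form a regular sequence. By the weighted B\'ezout
theorem, the algebra defined by our equations is a free module over the ring of
regular functions of the parameters. Its rank is the product of the degrees
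divided by the product of the weights, which is \eqref{d}. This proves (ii). If
$\eps=0$, then $C$ and $\rho$ do not depend on $h$. So the parameters may
include all $h\in\C$ and all $a,b$ with $a^2,b^2\ne1$, which proves (iii).
\qed

\end{document}
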